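# A short proof that minor-closed classes have bounded strong odd chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goetze, Klute, Knauer, Parada, Peña and Ueckerdt proved that every proper minor-closed class of graphs has bounded strong odd chromatic number. We give a proof from first principles in about a page. We split the vertices into boundedly many independent sets, on each of which any two neighborhoods are nested or disjoint. The parities can then be corrected from the smallest sets upwards. For $K_t$-minor-free graphs the proof gives a bound whose exponent is optimal up to a polylogarithmic factor.

## 1. Introduction

Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. A coloring is *odd on* a set $B$ if every color that occurs in $B$ occurs there an odd number of times. A *strong odd coloring* of a graph $G$ is a proper vertex coloring that is odd on every neighborhood $N(v)$. The least number of colors in such a coloring is $\chi_{\rm so}(G)$. The notion is due to Kwon and Park [7].

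We give a new proof of the main theorem of [3].

**Theorem 1.** *For every proper minor-closed class $\mathcal G$ there is a constant $c_{\mathcal G}$ such that $\chi_{\rm so}(G)\le c_{\mathcal G}$ for all $G\in\mathcal G$.*

### Previous results

Caro, Petruševski, Škrekovski and Tuza [1] proved the planar case with 388 colors. Santra has since improved this to 368 (see [2]). We know of two proofs of Theorem 1.

- The original proof [3] treats in turn bounded treewidth, bounded row-treewidth and clique-sums, using layerings and strengthened induction hypotheses. It then applies the product structure theorem for minor-closed classes, which rests on the Robertson–Seymour structure theorem.
- Pilipczuk [10] extended the theorem to classes of bounded expansion and to balls of any fixed radius. He bounds the strong odd chromatic number of a set system in terms of its semi-ladder index, its 2VC dimension and the subchromatic numbers of its subsystems. This uses a duality theorem of Ding, Seymour and Winkler. The three parameters are then bounded using sparsity theory, including, in the arXiv version, first-order transductions and low shrubdepth colorings.

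### What is new

Our main contribution is an elementary proof of Theorem 1. It is contained entirely in Section 2 and uses no outside result. It also gives an explicit bound under a weaker hypothesis.

A graph is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$. Equivalently, its vertices can be ordered so that each has at most $d$ earlier neighbors. Such a graph on $n$ vertices has at most $dn$ edges and can be properly colored greedily with $d+1$ colors.

The *1-subdivision* of a graph is obtained by subdividing every edge once. Call $G$ *$d$-sparse* if $G$ is $d$-degenerate, and so is every graph whose 1-subdivision is a subgraph of $G$.

**Theorem 2.** *If $d\ge1$ and $G$ is $d$-sparse, then $\chi_{\rm so}(G)\le 2^d(d+1)^{6d+1}$.*

Sections 3 and 4 are not needed for Theorems 1 and 2. Section 3 shows that the bound has a nearly optimal exponent. Section 4 uses the same idea to give a short proof of Pilipczuk's theorem on balls, again with an explicit bound.

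### Origin of the ideas

The auxiliary graph $H$ below is one step of the transitive fraternal augmentation of Nešetřil and Ossona de Mendez [9]. Its sparsity is known, but we include the short count. Classifying a vertex by the relations among its in-neighbors is a device from quantifier elimination, used for example by Kazana and Segoufin [4]. Related arguments appear in work on neighborhood complexity [11]. Renaming a color on one part of a set to correct its parity is used in [3].

The new observation is that one such classification reduces the whole problem to a chain of partitions, where renaming alone suffices.

## 2. The proof

A *chain of length $k$* on a finite set $X$ is a sequence of partitions $\Pi_0,\Pi_1,\dots,\Pi_k$ of $X$ in which $\Pi_0$ consists of the singletons and each partition refines the next.

**Lemma 3.** *Given a chain of length $k$ on $X$, there is a coloring of $X$ with at most $2^k$ colors that is odd on every block of every partition in the chain.*

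*Proof.* For $k=0$, use one color. For $k\ge1$, take by induction a coloring with at most $2^{k-1}$ colors for $\Pi_0,\dots,\Pi_{k-1}$. Introduce a new color $a'$ for each old color $a$.

Do the following for each block $B\in\Pi_k$ and each old color $a$ that occurs a positive even number of times in $B$. Choose one block $A\in\Pi_{k-1}$ with $A\subseteq B$ in which $a$ occurs, and replace $a$ by $a'$ throughout $A$.

Since $a$ occurred an odd number of times in $A$, both $a$ and $a'$ now occur an odd number of times in $B$. Inside any block of $\Pi_0,\dots,\Pi_{k-1}$ the colors have only been renamed, so the coloring is still odd there. ∎

### Proof of Theorem 2

Order $V(G)$ so that each vertex $x$ has at most $d$ earlier neighbors. Call them the *parents* of $x$, and list them as $p_1(x),p_2(x),\dots$. Let $H$ be the graph on $V(G)$ in which two distinct vertices are adjacent if

- (a) one is a parent of the other, or
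- (b) one is a parent of a parent of the other, or
- (c) they are parents of a common vertex.

Put $m=(d+1)^3$. Throughout, $N(v)$ denotes the neighborhood in $G$.

**Step 1: $H$ is $(m-1)$-degenerate.** Let $S$ be a nonempty set of vertices. At most $(d+d^2)|S|$ edges of $H[S]$ are of kind (a) or (b).

For kind (c), fix $1\le i<j\le d$ and consider the edges of $H[S]$ of the form $p_i(x)p_j(x)$. At most $|S|$ of them arise from vertices $x\in S$. Those arising from vertices $x\notin S$ form a graph $J$ on $S$. Choose one such $x$ for each edge of $J$. Distinct edges get distinct vertices $x$, so $G$ contains the 1-subdivision of $J$. Hence $J$ has at most $d|S|$ edges.

The average degree of $H[S]$ is therefore at most
$$2(d+d^2)+2\binom d2(1+d)=d(d+1)^2<m.$$

**Step 2: types.** By Step 1, $H$ has a proper coloring $c\colon V(G)\to[m]$. It also has a vertex order $\prec$ in which each vertex has fewer than $m$ earlier $H$-neighbors. This order need not agree with the one that defined the parents. For each vertex $w$, give its $\prec$-earlier $H$-neighbors $u$ distinct labels $\ell(w,u)\in[m]$.

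For a vertex $x$, write its parents in decreasing order as $x_1\succ\dots\succ x_k$. By (c), they form a clique in $H$. So we may define the *type* of $x$ as
$$\big(\,k;\ \ c(x);\ \ c(x_1),\dots,c(x_k);\ \ \ell(x_1,x_2),\dots,\ell(x_{k-1},x_k)\,\big).$$
There are $d+1$ choices for $k$, followed by at most $2d$ entries from $[m]$. So there are at most $(d+1)m^{2d}$ types.

**Step 3: within one type, the neighborhoods are blocks of a chain.** Let $X$ be the set of all vertices of one type, each having $k$ parents. Since $c$ is constant on $X$, this set is independent in $H$, and by (a) also in $G$.

Let $\Pi_0$ be the partition of $X$ into singletons. For $i\in[k]$, let $\Pi_i$ be the partition in which $x,y\in X$ share a block exactly when $x_i=y_i$. If $1\le i<k$ and $x_i=y_i$, then $x_{i+1}$ and $y_{i+1}$ are earlier $H$-neighbors of the same vertex and have the same label. So they are equal. Hence $\Pi_0,\dots,\Pi_k$ is a chain.

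We claim that for every $v\in V(G)$, the set $N(v)\cap X$ is empty or a block of this chain.

- *Suppose that $v$ has a parent $u\in X$.* Every other neighbor $w$ of $v$ either has $v$ as a parent or is a parent of $v$. So $w$ is adjacent to $u$ in $H$, by (b) or (c), and thus $w\notin X$. Hence $N(v)\cap X=\{u\}\in\Pi_0$.
- *Otherwise, $v$ is a parent of every $x\in N(v)\cap X$,* say $v=x_i$. The colors $c(x_1),\dots,c(x_k)$ are distinct and do not depend on $x\in X$. So $i$ is determined by $c(v)$ and is the same for all such $x$. Hence $N(v)\cap X$, if nonempty, equals $\{x\in X:x_i=v\}\in\Pi_i$.

**Conclusion.** Color each type class $X$ by Lemma 3, using its own palette of $2^d$ colors. The resulting coloring of $G$ is proper because each $X$ is independent. By Step 3 it is odd on each set $N(v)\cap X$. As the palettes are disjoint, it is odd on each $N(v)$. It uses at most $2^d(d+1)m^{2d}=2^d(d+1)^{6d+1}$ colors. ∎

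### Proof of Theorem 1

The only fact about minors that we need is a classical lemma of Mader [8]. We include its standard proof.

**Lemma 4.** *For $t\ge2$, every nonempty graph of average degree at least $2^{t-2}$ has a $K_t$ minor.*

*Proof.* The case $t=2$ is clear. For $t\ge3$, take a nonempty minor $M$ with $|E(M)|\ge2^{t-3}|V(M)|$ and as few vertices as possible. Let $v$ be a non-isolated vertex of $M$. Contracting an edge $uv$ loses one vertex and $1+|N_M(u)\cap N_M(v)|$ edges. By minimality it loses more than $2^{t-3}$ edges. So $M[N_M(v)]$ has minimum degree at least $2^{t-3}$, and by induction it has a $K_{t-1}$ minor. Adding $v$ gives a $K_t$ minor. ∎

A proper minor-closed class $\mathcal G$ omits $K_t$ for some $t\ge2$. By Lemma 4, all its members are $2^{t-2}$-degenerate. A graph whose 1-subdivision is a subgraph of $G\in\mathcal G$ is a minor of $G$, so it also belongs to $\mathcal G$. Thus every $G\in\mathcal G$ is $2^{t-2}$-sparse, and Theorem 2 applies. ∎

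## 3. Consequences

**Treewidth.** Graphs of treewidth at most $k$ are $k$-degenerate and form a minor-closed class, so they are $k$-sparse. Theorem 2 gives $\chi_{\rm so}\le2^{O(k\log k)}$. For comparison, [3] constructs graphs of treewidth $k$ with $\chi_{\rm so}\ge2^k+1$.

**Excluded minors.** Kostochka [6] and Thomason [12] proved that $K_t$-minor-free graphs are $O(t\sqrt{\log t})$-degenerate. Graphs of treewidth $t-2$ are $K_t$-minor-free. Theorem 2 and the construction just mentioned therefore give, for $t\ge3$,
$$2^{t-2}+1\ \le\ \max\{\chi_{\rm so}(G):G\text{ has no }K_t\text{ minor}\}\ \le\ 2^{O(t(\log t)^{3/2})}.$$

**Bounded expansion.** Every graph occurring in the definition of $d$-sparse is a depth-1 minor of $G$. In a class of bounded expansion, the depth-1 minors have bounded average degree by definition, and they are closed under taking subgraphs. So Theorem 2 also contains Pilipczuk's theorem that these classes have bounded $\chi_{\rm so}$.

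## 4. Balls of larger radius

Given a vertex order $\prec$ of $G$, let $W_s(v)$ be the set of vertices $u$ such that some walk of length at most $s$ from $v$ to $u$ has $u$ as its smallest vertex. In particular $v\in W_s(v)$. The *weak coloring number* $\operatorname{wcol}_s(G)$ of Kierstead and Yang [5] is the minimum, over all orders, of $\max_v|W_s(v)|$.

Zhu [13] proved that a class has bounded expansion if and only if $\operatorname{wcol}_s$ is bounded on it for every $s$. So the following is an explicit form of the theorem on balls in [10].

**Theorem 5.** *Let $r\ge1$ and $w=\operatorname{wcol}_{4r}(G)$. Then $G$ has a proper coloring with at most $(2r+3)^w$ colors that is odd on every ball of radius at most $r$.*

*Proof.* Fix an order attaining $w$. Greedily choose $c\colon V(G)\to[w]$ so that $c(u)\ne c(v)$ whenever $u\in W_{4r}(v)\setminus\{v\}$. Then:

(∗) If the ends of a walk of length at most $4r$ have the same color, and one of them is the smallest vertex of the walk, then the ends coincide.

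Write $W=W_r$. By (∗), the coloring $c$ is proper, and it is injective on each $W(x)$ (join two walks at $x$). Define the *type* of $x$ as the set
$$\{(c(u),\operatorname{dist}(x,u)):u\in W(x)\}.$$
Let $X$ be the set of all vertices of one type, and let $k$ be the size of that type. Then $|W(x)|=k$ for all $x\in X$. The type of $x$ determines $c(x)$, so $X$ is independent. For a vertex $u$, put $F_u=\{x\in X:u\in W(x)\}$.

**Claim.** *If $u,u'\in W(v)$ for some vertex $v$, with $u\preceq u'$ and $F_u\neq\emptyset$, then $F_{u'}\subseteq F_u$.*

Let $y\in F_{u'}$. Since $F_u\ne\emptyset$, the color $c(u)$ appears in the type, so some $u''\in W(y)$ has $c(u'')=c(u)$. Concatenate the four witnessing walks from $u$ to $v$, from $v$ to $u'$, from $u'$ to $y$, and from $y$ to $u''$. The first three contain no vertex smaller than $u$, and the last contains none smaller than $u''$. By (∗), $u''=u$. So $y\in F_u$, proving the claim.

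*The nonempty sets $F_u$ are blocks of a chain.* For $x\in X$, list $W(x)$ as $x_1\succ\dots\succ x_k$. Suppose that $x_i=y_j$ for some $x,y\in X$. Applying the Claim with $v=x$ and with $v=y$ gives $(x_i,\dots,x_k)=(y_j,\dots,y_k)$, and in particular $i=j$. Let $\Pi_i$ partition $X$ by the value of $x_i$. It follows that $\Pi_1,\dots,\Pi_k$, preceded by the singletons, form a chain, and that each nonempty $F_u$ is one of its blocks.

*Every ball that meets $X$ meets it in some $F_u$.* Let $s\le r$, and suppose that $B=\{x\in X:\operatorname{dist}(v,x)\le s\}$ is nonempty. For $x\in B$, fix a shortest $v$–$x$ path and let $u_x$ be its smallest vertex. Then $u_x\in W(v)\cap W(x)$. Choose $z\in B$ for which $u=u_z$ is smallest. By the Claim, $x\in F_{u_x}\subseteq F_u$ for every $x\in B$.

Conversely, let $y\in F_u$. Since $y$ and $z$ have the same type, $\operatorname{dist}(u,y)=\operatorname{dist}(u,z)$. Hence
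$$\operatorname{dist}(v,y)\le\operatorname{dist}(v,u)+\operatorname{dist}(u,z)=\operatorname{dist}(v,z)\le s.$$
Thus $B=F_u$.

Now color each type class by Lemma 3 with its own palette. The coloring is proper and is odd on every ball of radius at most $r$. There are at most $\binom wk(r+1)^k$ types of size $k$, so the number of colors is at most
$$\sum_{k}\binom wk(r+1)^k2^k=(2r+3)^w.\qquad ∎$$
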